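\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bs}{{\rm BS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\acts}{\curvearrowright}
\newcommand{\sd}{\bigtriangleup}

\begin{document}

\title{A short proof of stability for Baumslag-Solitar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kida proved that Baumslag-Solitar groups have ergodic, free, probability-measure-preserving actions whose orbit equivalence relations absorb the ergodic hyperfinite relation of type ${\rm II}_1$.
We give a short proof, based on an affine action on the dual group of the rationals.
The Jones-Schmidt criterion is then verified by a few explicit identities.
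We also write down the product decomposition itself, so that even this criterion can be avoided.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-int}

We abbreviate ``probability-measure-preserving'' to {\it p.m.p.}, and all probability spaces are standard.
Write $\calr_0$ for the ergodic hyperfinite equivalence relation of type ${\rm II}_1$.
Following Jones-Schmidt \cite{js}, we call an ergodic p.m.p.\ action of a countable group {\it stable} when its orbit equivalence relation $\calr$ is isomorphic to $\calr\times\calr_0$.
Products with an infinite amenable group are the obvious source of such actions.
Kida \cite{kida} found a less obvious one in the {\it Baumslag-Solitar groups}
\[\bs(p,q)=\langle\, a,t\mid ta^pt^{-1}=a^q\,\rangle.\]
The purpose of this note is to give a short proof of his theorem.

\begin{thm}[{\cite[Theorem 1.1]{kida}}]\label{thm-main}
For non-zero integers $p$, $q$ with $|p|\neq |q|$, the group $\bs(p,q)$ admits an ergodic, free, p.m.p.\ action which is stable.
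Consequently, $\bs(p,q)$ and $A\times\bs(p,q)$ are measure equivalent for every countable amenable group $A$.
\end{thm}

Kida states this for $2\leq |p|<|q|$, the remaining Baumslag-Solitar groups being amenable or virtually a product with $\Z$.
The theorem is used in \cite{gpttw} to pass from the measure equivalence classification of these groups to their orbit equivalence classification.

We know of two earlier proofs.
The original one applies the Jones-Schmidt criterion to a product of three actions: the dyadic odometer, an action of a solvable quotient on a space of digit expansions, and a co-induced action.
Most of the work lies in constructing the second factor and controlling carries in it.
The case where $p$ divides $q$ and the case $pq<0$ need separate arguments.
The other proof is \cite[Corollary 19]{td}, where Tucker-Drob attributes the result to Kida.
It covers generalized Baumslag-Solitar groups as well, and it rests on an extension theorem for stability \cite[Theorems 17 and 18]{td} and on the Haagerup property \cite{cv}.

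From \cite{kida} we keep the use of three factors, and the idea of letting a power $a^e$ vary along an odometer tower so that it almost commutes with $t$.
The simplification comes from the second factor, for which we take the compact group ${\rm Hom}(\Q,\R/\Z)$.
A point $y$ of this group can be evaluated at $1/(2e)$.
The value is rotated through a half turn by $a^e$, is hardly moved by $a$, and is unchanged by $t$ because the rescalings of $y$ and $e$ cancel.
This replaces the whole analysis of digits, and it requires no distinction of cases.
For the third factor a generalized Bernoulli shift suffices.

Affine actions of solvable Baumslag-Solitar groups on solenoids are well known (see e.g.\ \cite[Section 6]{bar}), and Kida's digit space for $p=1$ is a coding of one of them.
Li \cite[Section 4]{li} also pairs a translation with a character detecting it, in characteristic two, to prove stability of a different group.
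We do not revisit the other results of \cite{kida}, such as those on Vaes groups.

Section \ref{sec-pre} recalls the Jones-Schmidt criterion and the dual group of $\Q$.
Section \ref{sec-s} contains the whole proof of Theorem \ref{thm-main}.
Section \ref{sec-split} is a supplement, in which stability of the same action is derived from the definition, without the criterion.

\section{Preliminaries}\label{sec-pre}

Throughout, $\N=\{1,2,\ldots\}$.
The {\it full group} $[\calr]$ of an orbit equivalence relation $\calr$ consists of the Borel automorphisms that send almost every point into its own orbit.

\subsection{The Jones-Schmidt criterion}

We use \cite[Theorem 3.4]{js} in the following form (see \cite[Section 2 and Remark 3.3]{js} for the formulation in terms of group elements).

\begin{thm}\label{thm-js}
Let $\Gamma\acts (W,\omega)$ be an ergodic, essentially free, p.m.p.\ action of a countably infinite group, with orbit equivalence relation $\calr$.
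The action is stable if there are $U_n\in[\calr]$ and Borel sets $B_n\subset W$ such that, as $n\to\infty$,
\begin{enumerate}
\item[(a)] $\omega(U_nB\sd B)\to 0$ for every Borel set $B\subset W$;
\item[(b)] $\omega(\{\, w\mid U_ngw\neq gU_nw\,\})\to 0$ for every $g\in\Gamma$;
\item[(c)] $\omega(gB_n\sd B_n)\to 0$ for every $g\in\Gamma$;
\item[(d)] $\omega(U_nB_n\sd B_n)$ does not tend to $0$.
\end{enumerate}
\end{thm}

The elements $g$ satisfying (b) and (c) form a subgroup, so these two conditions need only be checked on generators.

\subsection{The dual group of the rationals}

Let $Y={\rm Hom}(\Q,\R/\Z)$ be the compact metrizable group dual to the discrete group $\Q$, and let $\nu$ be its Haar probability measure.
The characters $\chi_r(y)=\exp(2\pi i\,y(r))$, $r\in\Q$, form an orthonormal basis of $L^2(Y,\nu)$.
For $r\neq 0$, the map $y\mapsto y(r)$ is a continuous homomorphism onto $\R/\Z$, and hence $y(r)$ is uniformly distributed on $\R/\Z$.

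\section{Stable actions of Baumslag-Solitar groups}\label{sec-s}

Fix non-zero integers $p$, $q$ with $|p|\neq|q|$.
Put $\Gamma=\bs(p,q)$, $E=\langle a\rangle$ and $\lambda=q/p$.
Let $h\colon\Gamma\to\Z$ be the homomorphism with $h(a)=0$ and $h(t)=1$.

\begin{lem}\label{lem-comm}
For every $g\in\Gamma$ there is $d\in\N$ with $d\lambda^{h(g)}\in\Z$ and $ga^dg^{-1}=a^{d\lambda^{h(g)}}$.
In particular, all orbits of $a$ on $\Gamma/E$ are finite.
\end{lem}

\begin{proof}
The number $|pq|$ works for $a^{\pm1}$ and $t^{\pm1}$.
If $d$ works for $g$ and $d'$ works for $g'$, then $dd'$ works for $gg'$.
Finally, if $d$ works for $g^{-1}$, then $a^d$ fixes $gE$.
\end{proof}

\subsection{The action}

Let $X$ be the group of $2$-adic integers with its Haar probability measure, and let $Z=[0,1]^{\Gamma/E}$ with the product of Lebesgue measures.
We let $\Gamma$ act on $X$, $Y$ and $Z$ by
\[gx=x+h(g),\qquad
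\begin{cases}(ay)(r)=y(r)+r,\\ (ty)(r)=y(\lambda r),\end{cases}
\qquad (gz)(v)=z(g^{-1}v),\]
where $g\in\Gamma$, $r\in\Q$ and $v\in\Gamma/E$.
The middle formulas define an action because
\[(ta^pt^{-1}y)(r)=(t^{-1}y)(\lambda r)+p\lambda r=y(r)+qr=(a^qy)(r).\]
This action preserves $\nu$, since $a$ is a translation and $t$ is a continuous automorphism.
Let $\Gamma$ act diagonally on $W=X\times Y\times Z$, with the product measure $\omega$.
We always write $w=(x,y,z)$, and we call $x$, $y(r)$ and $z(v)$ the {\it coordinates} of $w$.

\begin{lem}\label{lem-act}
The action $\Gamma\acts(W,\omega)$ has the following properties:
\begin{enumerate}
\item[(i)] It is essentially free.
\item[(ii)] It is ergodic.
\item[(iii)] Each coordinate, as a function on $W$, is invariant under $a^d$ for some $d\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $g\notin E$, then $gz=z$ forces $z(g^{-1}E)=z(E)$, which happens only on a null set.
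If $g=a^j$ with $j\neq0$, then $g$ adds $1/2$ to $y(1/(2j))$ and has no fixed point.

(ii) We have $\chi_r\circ t^j=\chi_{\lambda^jr}$ and $|\lambda|\neq1$, so $t$ is mixing on $Y$.
Since $h$ vanishes on all conjugates of $E$, the group $\langle t\rangle$ acts freely on $\Gamma/E$, so $t$ is a Bernoulli shift on $Z$.
Thus $t$ is mixing on $Y\times Z$.
As $t$ is ergodic on $X$, it is ergodic on $W$.

(iii) The coordinate $x$ is invariant under $a$.
For $y(r)$, take $d$ with $dr\in\Z$.
For $z(v)$, use Lemma \ref{lem-comm}.
\end{proof}

\subsection{An asymptotically central sequence}

For $n\in\N$ and $x\in X$, let $k_n(x)\in\{0,1,\ldots,2^n-1\}$ be the residue of $x$ modulo $2^n$.
Define
\begin{gather*}
e_n(x)=(2n)!\,p^{2^n-k_n(x)}q^{k_n(x)},\qquad U_nw=a^{e_n(x)}w,\\
f_n(w)=y\Bigl(\frac{1}{2e_n(x)}\Bigr)\in\R/\Z,\qquad B_n=f_n^{-1}([0,1/2)).
\end{gather*}
Let $\calr$ be the orbit equivalence relation of $\Gamma\acts W$.
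On each of the $a$-invariant sets $\{\,w\mid k_n(x)=k\,\}$, the map $U_n$ is a fixed power of $a$.
Hence $U_n\in[\calr]$.

\begin{thm}\label{thm-stable}
The action $\Gamma\acts(W,\omega)$ is stable.
\end{thm}

\begin{proof}
We check the four conditions of Theorem \ref{thm-js}.
The set $T_n=\{\,w\mid k_n(x)=2^n-1\,\}$ has measure $2^{-n}$, and
\begin{equation}\label{eq-e}
e_n(tx)=\lambda e_n(x)\quad\textrm{for}\ w\notin T_n.
\end{equation}

(a) A function $F\in L^2(W,\omega)$ depending on finitely many coordinates is invariant under some $a^d$ with $d\in\N$, by Lemma \ref{lem-act} (iii).
For $n\geq d$, every value of $e_n$ is divisible by $d$, so $F\circ U_n=F$.
Such functions are dense and $U_n$ preserves $\omega$.
Therefore $\Vert F\circ U_n-F\Vert_2\to0$ for all $F\in L^2(W,\omega)$, and in particular for indicator functions.

(b) The map $U_n$ commutes with $a$ because $ax=x$.
Since $p$ divides $e_n(x)$, the defining relation of $\Gamma$ and \eqref{eq-e} give
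\[tU_nw=ta^{e_n(x)}w=a^{\lambda e_n(x)}tw=U_ntw\quad\textrm{for}\ w\notin T_n.\]

(c) The definition of the action on $Y$ and \eqref{eq-e} give
\[f_n(aw)=f_n(w)+\frac{1}{2e_n(x)},\qquad
f_n(tw)=y\Bigl(\frac{\lambda}{2\lambda e_n(x)}\Bigr)=f_n(w),\]
the first for all $w$ and the second for $w\notin T_n$.
For each fixed $x$, the value $f_n(w)$ is uniformly distributed on $\R/\Z$.
A half circle and its rotation by $\delta$ differ by a set of measure at most $2|\delta|$.
Hence
\begin{equation}\label{eq-ai}
\omega(aB_n\sd B_n)\leq\frac{1}{(2n)!},\qquad \omega(tB_n\sd B_n)\leq\frac{1}{2^n}.
\end{equation}

(d) We have $f_n(U_nw)=f_n(w)+1/2$, and so $U_nB_n=W\setminus B_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
After an invariant null set is removed, the action $\Gamma\acts(W,\omega)$ is free.
It is ergodic by Lemma \ref{lem-act} and stable by Theorem \ref{thm-stable}.

Let $A$ be a countable amenable group.
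If $A$ is finite, then $\Gamma$ has finite index in $A\times\Gamma$, and the two groups are measure equivalent.
If $A$ is infinite, choose an ergodic, free, p.m.p.\ action of $A$.
Its orbit equivalence relation is isomorphic to $\calr_0$ by \cite{ow, cfw}.
The product action of $A\times\Gamma$ is then free and generates $\calr_0\times\calr\cong\calr$.
Groups with orbit equivalent, ergodic, free, p.m.p.\ actions are measure equivalent \cite[Section 3]{furman}.
\end{proof}

\section{An explicit splitting}\label{sec-split}

The proof of Theorem \ref{thm-js} produces, by successive approximation, commuting involutions that flip independent, almost invariant sets.
For our action these can be written down.
This gives a proof of Theorem \ref{thm-stable} that uses only Lemmas \ref{lem-comm} and \ref{lem-act}, the estimates \eqref{eq-ai}, and the equality $U_nB_n=W\setminus B_n$.

Realize $\calr_0$ as eventual equality on $X_0=\{0,1\}^{\N}$, with the uniform product measure $\mu_0$.
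An isomorphism of Borel equivalence relations on probability spaces means a measure-preserving Borel bijection between conull Borel sets that matches the restricted relations.
Such isomorphisms can be composed, and they pass to direct products.

\begin{prop}\label{prop-split}
There is a Borel probability measure $\omega'$ on $W$ such that $(\calr,\omega)$ is isomorphic to $(\calr\times\calr_0,\omega'\times\mu_0)$.
\end{prop}

Separating even and odd coordinates gives $\calr_0\cong\calr_0\times\calr_0$.
The proposition therefore yields
\[(\calr,\omega)\cong(\calr,\omega')\times\calr_0\times\calr_0\cong(\calr,\omega)\times\calr_0,\]
which is stability.

The space $W$ is compact, and $\Gamma$ acts on it by homeomorphisms.
By Lemma \ref{lem-act} (iii), the action of $E$ extends to a continuous action $(s,w)\mapsto a^sw$ of the profinite completion $\widehat{\Z}$.
For $g$ and $d$ as in Lemma \ref{lem-comm}, continuity gives
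\begin{equation}\label{eq-prof}
ga^{ds}=a^{d\lambda^{h(g)}s}g\quad\textrm{on $W$, for all}\ s\in\widehat{\Z}.
\end{equation}
For $x\in X$ and $\beta\in X_0$, put $\sigma(x,\beta)=\sum_n\beta_ne_n(x)$.
This series converges in $\widehat{\Z}$ because $(2n)!$ divides $e_n(x)$.
Let $b_n$ be the indicator function of $W\setminus B_n$, and define
\[b(w)=(b_n(w))_{n\in\N}\in X_0,\qquad \rho(w)=a^{-\sigma(x,b(w))}w\in W.\]
The isomorphism will be $\Phi=(\rho,b)\colon W\to W\times X_0$.
This Borel map is injective: the point $\rho(w)$ has the same coordinate $x$ as $w$, and $w=a^{\sigma(x,b(w))}\rho(w)$.

\begin{lem}\label{lem-measure}
With $\omega'=\rho_*\omega$, we have $\Phi_*\omega=\omega'\times\mu_0$.
\end{lem}

\begin{proof}
Let $S_n$ be $U_n$ on $B_n$ and $U_n^{-1}$ on $W\setminus B_n$.
It is a measure-preserving involution that flips $b_n$.
We claim that $b_m(S_nw)=b_m(w)$ whenever $m\neq n$ and $y(1)\neq0$.
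The latter condition holds almost everywhere.

Fix such a point $w$ and write $e_j=e_j(x)$.
As $k_{j+1}(x)-k_j(x)$ is $0$ or $2^j$, the ratio $e_{j+1}/e_j$ is $(2j+1)(2j+2)$ times $p^{2^j}$ or $q^{2^j}$.
Thus $2e_j$ divides $e_{j+1}$.
Put $l=\max\{m,n\}$, and choose $\xi\in\R$ with $f_l(w)=\xi/(2e_l)$ modulo $1$.
Since $y$ is a homomorphism, we have $\xi\notin\Z$ and $f_j(w)=\xi/(2e_j)$ modulo $1$ for all $j\leq l$.
Hence
\[b_j(w)\equiv\lfloor\xi/e_j\rfloor\pmod 2\quad\textrm{for}\ j\leq l.\]
The same formula holds for $S_nw$, with $\xi'=\xi+(-1)^{b_n(w)}e_n$ in place of $\xi$.
If $m<n$, then $(\xi'-\xi)/e_m$ is an even integer, and the claim follows.
Suppose $m>n$.
The numbers $\xi/e_n$ and $\xi'/e_n$ lie in one open interval $(2i,2i+2)$ with $i\in\Z$.
So no multiple of $2e_n$, and hence no multiple of $e_m$, lies between $\xi$ and $\xi'$.
The claim follows in this case too.

By the claim, for almost every $w$, the map $S_n$ changes $\sigma(x,b(w))$ by $(-1)^{b_n(w)}e_n(x)$ and therefore does not change $\rho(w)$.
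Thus, for each Borel set $C\subset W$, the measure $D\mapsto\omega(\rho^{-1}(C)\cap b^{-1}(D))$ on $X_0$ is invariant under flipping any single coordinate.
It must be $\omega'(C)\mu_0$.
\end{proof}

\begin{lem}\label{lem-tail}
Let $x\in X\setminus\Z$, $g\in\Gamma$, $(\beta,\beta')\in\calr_0$ and $\varepsilon\in\{\pm1\}$.
Then the transformation $a^{\varepsilon\sigma(gx,\beta')}ga^{-\varepsilon\sigma(x,\beta)}$ of $W$ is given by an element of $\Gamma$.
\end{lem}

\begin{proof}
Since $x\notin\Z$, both $k_n(x)$ and $2^n-k_n(x)$ tend to infinity.
Take $d$ as in Lemma \ref{lem-comm}.
There is $N\geq d$ such that $\beta_n=\beta_n'$ and $e_n(gx)=\lambda^{h(g)}e_n(x)$ for all $n\geq N$.
With $s=\sum_{n\geq N}\beta_ne_n(x)/d\in\widehat{\Z}$, we have
\[\sigma(x,\beta)=i+ds,\qquad\sigma(gx,\beta')=j+d\lambda^{h(g)}s\]
for some $i,j\in\Z$.
By \eqref{eq-prof}, the transformation equals $a^{\varepsilon j}ga^{-\varepsilon i}$.
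\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-split}]
The bounds in \eqref{eq-ai} are summable.
By the Borel-Cantelli lemma, there is a $\Gamma$-invariant conull Borel set $W'$ on which $x\notin\Z$ and on which $b(aw)$ and $b(tw)$ are $\calr_0$-equivalent to $b(w)$.
Then $(b(gw),b(w))\in\calr_0$ for all $g\in\Gamma$ and $w\in W'$.
By injectivity and Lemma \ref{lem-measure}, $\Phi$ is a measure-preserving Borel bijection from $W'$ onto a conull Borel subset of $(W\times X_0,\omega'\times\mu_0)$.

Let $w,w'\in W'$, and put $\beta=b(w)$ and $\beta'=b(w')$.
If $w'=gw$, then $(\beta,\beta')\in\calr_0$, and Lemma \ref{lem-tail} gives
\[\rho(w')=a^{-\sigma(gx,\beta')}ga^{\sigma(x,\beta)}\rho(w)\in\Gamma\rho(w).\]
Conversely, suppose that $(\beta,\beta')\in\calr_0$ and $\rho(w')=g\rho(w)$.
The $X$-coordinate of $w'$ is then $gx$, and Lemma \ref{lem-tail} gives
\[w'=a^{\sigma(gx,\beta')}ga^{-\sigma(x,\beta)}w\in\Gamma w.\]
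Hence $\Phi$ matches $\calr$ on $W'$ with $\calr\times\calr_0$ on $\Phi(W')$.
\end{proof}

\end{document}
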